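\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathcal R}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isometric dilations on arbitrary Banach spaces]
{$H^\infty$-functional calculus and isometric dilations for Ritt$_E$ operators on arbitrary Banach spaces}
\author{Claude}
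\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a commuting $d$-tuple of Ritt$_E$ operators on an arbitrary Banach space has a bounded $H^\infty$-functional calculus if and only if its members are almost $R$-Ritt$_E$ and it has a polynomially bounded isometric dilation. This removes the UMD assumption from a theorem of Le Merdy and Reshmi and weakens its $R$-boundedness condition. On an infinite dimensional $L^p$-space, we show that the remaining condition can be omitted exactly when $p\in\{1,2,\infty\}$. For all other $p$, the same construction yields sectorial operators of angle $0$ on $L^p$ with any prescribed $H^\infty$-angle in $(0,\pi)$.
\end{abstract}

\maketitle

\section{Introduction and main statements}

A dilation is often the reason why an operator has a bounded $H^\infty$-functional calculus. In the other direction, such a calculus is one of the few sources of dilations outside Hilbert space. Fr\"ohlich and Weis \cite{FW} established this correspondence for analytic semigroups on UMD spaces. It was carried over to Ritt operators in \cite{ALM,AFL} and to commuting families in \cite{ArLM,MPR,LMR}. These constructions rest on square function estimates and require geometric assumptions on the space.

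Fix a non-empty finite subset $E$ of the unit circle $\T$ and put $\delta(z)={\rm dist}(z,E)$. Let $\D$ be the open unit disc and write $R(z,T)=(z-T)^{-1}$. An operator $T$ on a complex Banach space $X$ is \emph{Ritt$_E$} if $\sigma(T)\subset\overline\D$ and $\delta(z)R(z,T)$ is bounded for $|z|>1$. It is \emph{$R$-Ritt$_E$} if, in addition, the set $\{\delta(z)R(z,T):1<|z|<2\}$ is $R$-bounded \cite{BLM}. Ritt operators correspond to $E=\{1\}$. The functional calculus is recalled in Section \ref{S2}. For a commuting tuple $T=(T_1,\ldots,T_d)$ we write $T^n=T_1^{n_1}\cdots T_d^{n_d}$. An exponent $q\in[1,\infty)$ is fixed throughout; its value is arbitrary.

\begin{definition}\label{Dil}
An isometric dilation of $T=(T_1,\ldots,T_d)$ on a Banach space $Y$ consists of commuting invertible isometries $U_1,\ldots,U_d$ of $Y$ and bounded operators $J\colon X\to Y$, $Q\colon Y\to X$ with $T^n=QU^nJ$ for all $n\in\N_0^d$. It is called polynomially bounded when the tuple $U$ is.

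A Bochner dilation is an isometric dilation $V=(V_1,\ldots,V_d)$ on $L^q(\Omega;X)$, for some probability space $\Omega$, with two further properties. First, $V_k\phi=\phi\circ\tau_k$ for invertible measure preserving maps $\tau_k$. Second, $J(X)$ lies in a closed subspace $Z$ such that $V_k(Z)=Z$ for all $k$ and
\begin{equation}\label{vN}
\norm{f(V)_{|Z}}\leq\norm{f}_{\infty,\T^d}\qquad\hbox{for all trigonometric polynomials }f.
\end{equation}
\end{definition}

A Bochner dilation restricts to a polynomially bounded isometric dilation on the subspace $Z$ of $L^q(\Omega;X)$.

Le Merdy and Reshmi \cite[Theorem 1.2]{LMR} proved the following for UMD spaces $X$. A commuting tuple of Ritt$_E$ operators on $X$ has a bounded $H^\infty$-functional calculus exactly when its members are $R$-Ritt$_E$ and it has a polynomially bounded isometric dilation, which can then be taken on a UMD space. We ask whether the geometric assumption and the $R$-boundedness condition are needed. The statement does not extend word for word to all Banach spaces (Remark \ref{Sharp}). It does extend once the $R$-Ritt$_E$ condition is weakened as follows.

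\begin{definition}\label{Almost}
For a Ritt$_E$ operator $T$, for $\xi\in E$ and for $0<t\leq1$, put
$$
G_\xi(t,T)=\frac{\xi t}{2}\Bigl(R\bigl(\xi(1+it),T\bigr)+R\bigl(\xi(1-it),T\bigr)\Bigr).
$$
We call $T$ almost $R$-Ritt$_E$ if $\{G_\xi(t,T):\xi\in E,\ 0<t\leq 1\}$ is $R$-bounded.
\end{definition}

Every $R$-Ritt$_E$ operator has this property. Our two theorems are proved in Sections \ref{S4} and \ref{S5}.

\begin{theorem}\label{Main1}
Let $X$ be any Banach space and let $T=(T_1,\ldots,T_d)$ be a commuting tuple of Ritt$_E$ operators on $X$. Then (i)--(iv) are equivalent.
\begin{itemize}
\item[(i)] $T$ has a bounded $H^\infty$-functional calculus.
\item[(ii)] Each $T_k$ is almost $R$-Ritt$_E$, and $T$ has a polynomially bounded isometric dilation on a closed subspace of an ultrapower of some $L^q(\Omega;X)$.
\item[(iii)] Each $T_k$ is almost $R$-Ritt$_E$, and $T$ has a polynomially bounded isometric dilation on some Banach space.
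\item[(iv)] Each $T_k$ is almost $R$-Ritt$_E$, and $T$ is polynomially bounded.
\end{itemize}
If these conditions hold and $X$ has no subspace isomorphic to $c_0$, then $T$ has a Bochner dilation. In that case no ultrapower is needed in (ii).
\end{theorem}

One would like to delete the $R$-boundedness condition altogether, at least on $L^p$. The second theorem shows that this is impossible, even for Bochner dilations. Put $\Sigma_\theta=\{z\neq0:|\arg z|<\theta\}$. For a sectorial operator $A$, let $\omega(A)$, $\omega_R(A)$ and $\omega_{H^\infty}(A)$ be its angles of sectoriality, of $R$-sectoriality and of bounded $H^\infty$-functional calculus \cite[Chapter 10]{HNVW}.

\begin{theorem}\label{Main2}
Let $1<p<\infty$ with $p\neq2$. Let $X$ be a Banach space with a complemented subspace isomorphic to $\ell^p$, for instance an infinite dimensional $L^p$-space.
\begin{itemize}
\item[(1)] There is a Ritt$_E$ operator on $X$ which has a Bochner dilation but no bounded $H^\infty$-functional calculus.
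\item[(2)] For each $\theta\in(0,\pi)$, there is a bounded injective sectorial operator $A$ on $X$, with dense range and a bounded $H^\infty(\Sigma_\theta)$-functional calculus, such that
$$
\omega(A)=0\qquad\hbox{and}\qquad\omega_{H^\infty}(A)=\theta.
$$
\end{itemize}
\end{theorem}

\begin{corollary}\label{Cor}
Let $d\geq 1$, let $1\leq p\leq\infty$ and let $X$ be an infinite dimensional $L^p$-space. Theorem \ref{Main1} remains true on $X$ with the almost $R$-Ritt$_E$ condition deleted if and only if $p\in\{1,2,\infty\}$.
\end{corollary}

We now compare these results with earlier work. A UMD space $X$ does not contain $c_0$, and closed subspaces of $L^2(\Omega;X)$ are UMD. On such a space, (i) forces each $T_k$ to be $R$-Ritt$_E$ \cite[Remark 3.12]{BLM}. Hence Theorem \ref{Main1} contains \cite[Theorem 1.2]{LMR}. For $R$-Ritt$_E$ operators, the implication (iv)$\Rightarrow$(i) is \cite[Remark 4.4]{LMR}. Isometric dilations on $L^q(\Omega;X)$ were obtained in \cite[Theorem 4.1]{AFL} and \cite[Theorem 1.2]{MPR} when $X$ is reflexive and $X$, $X^*$ have finite cotype. Remark \ref{Indiv} replaces these assumptions by the absence of $c_0$.

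Definition \ref{Almost} is modelled on the almost $R$-sectorial operators of Kalton, Kunstmann and Weis \cite{KKW}. The closest precedent for dispensing with geometry is due to Kalton, Lorist and Weis \cite[Chapter 5]{KLW}. They dilate a single sectorial operator to a multiplication operator on a space built from a Euclidean structure. In the present paper, the Gaussian shifts of \cite{LMR} are replaced by rotations of Steinhaus variables, so that the contraction principle is the only probabilistic tool needed.

The first operator with $\omega(A)<\omega_{H^\infty}(A)<\pi$ was constructed by Kalton \cite{K}, on a space designed for that purpose. From it, Lancien and Le Merdy \cite[Theorem 3.2]{LLM} derived a polynomially bounded Ritt operator without a bounded $H^\infty$-functional calculus. An example with distinct angles on a closed \emph{subspace} of $L^p$ is given in \cite[Chapter 6]{KLW}. Theorem \ref{Main2} provides both phenomena on $L^p$ itself, together with a dilation. On $L^p$, an operator with a bounded $H^\infty$-functional calculus satisfies $\omega_R(A)=\omega_{H^\infty}(A)$ \cite[Theorem 5.3]{KW}. So part (2) gives a negative answer to the question, recorded in \cite[Problem 1]{F}, whether $\omega(A)=\omega_R(A)$ for all $R$-sectorial operators on $L^p$. We do not settle the variants of that question for positive or contractive semigroups.

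\section{Ritt$_E$ operators, functional calculus and $R$-boundedness}\label{S2}

\subsection{Generalities}
We write $\norm{\varphi}_{\infty,S}$ for the supremum of $|\varphi|$ on a set $S$, and $D(0,r)$ for the open disc with centre $0$ and radius $r$. The disc algebra is $A(\D)$. The symbols $\lesssim$ and $\approx$ hide constants independent of the running variables. We often use the following elementary fact. If $(\ell_j)$ is a union of $N$ positive geometric sequences of ratio $\frac12$ and $\eta>0$, then
\begin{equation}\label{Geom}
\sum_j\min\{x/\ell_j,\ \ell_j/x\}^\eta\leq C(N,\eta),\qquad x>0.
\end{equation}

\subsection{Functional calculus}
For $0<r<1$, let $E_r$ be the interior of the convex hull of $E\cup D(0,r)$. We always write $r=\sin\gamma$ with $0<\gamma<\frac\pi2$. We take $r$ so close to $1$ that $\partial E_r$ consists of arcs of the circle $|z|=r$ and of the segments
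$$
\Gamma_\xi^\pm=\{\xi(1-te^{\pm i\gamma}):0\leq t\leq\cos\gamma\},\qquad\xi\in E.
$$
Then
\begin{equation}\label{Stolz}
1-\overline\xi z\in\Sigma_\gamma\quad\hbox{and}\quad\delta(z)\lesssim1-|z|,\qquad z\in E_r,\ \xi\in E.
\end{equation}
If $T$ is Ritt$_E$ and $r$ is close enough to $1$, then by \cite[Lemma 2.8]{BLM} and \cite[Lemma 3.1]{B},
\begin{equation}\label{Res}
\sigma(uT)\subset E_r\quad\hbox{and}\quad\delta(z)\norm{R(z,uT)}\leq C_r,\qquad 0<u<1,\ z\in\partial E_r.
\end{equation}

A commuting tuple $T=(T_1,\ldots,T_d)$ of Ritt$_E$ operators has a \emph{bounded $H^\infty$-functional calculus} if, for some $r<1$ and $K\geq1$,
\begin{equation}\label{H}
\norm{\varphi(T)}\leq K\norm{\varphi}_{\infty,E_r^d}\qquad\hbox{for all polynomials }\varphi.
\end{equation}
This agrees with the definition in \cite{LMR}, by Lemma 2.3 there. We may increase $r$ freely. \emph{Polynomial boundedness} is the same estimate with $\D^d$ in place of $E_r^d$. Both estimates pass to $uT$, $0<u<1$, with the same constant.

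Let $\A(E_r^d)$ be the closure of the polynomials in $C(\overline{E_r}^{\,d})$. Under \eqref{H}, the map $\varphi\mapsto\varphi(T)$ extends to a homomorphism of norm at most $K$ on $\A(E_r^d)$. If $f$ is holomorphic on $\D$ and uniformly continuous on $E_r$, then $f\in\A(E_r)$, because $f(u\,\cdot)\to f$ uniformly on $E_r$ as $u\to 1$.

\subsection{$R$-boundedness}
Let $(\varepsilon_j)$ be independent random variables, uniformly distributed on $\T$. By rotation invariance and convexity, they satisfy the contraction principle
\begin{equation}\label{CP}
\Bignorm{\sum_j\alpha_j\varepsilon_jx_j}_{L^q(X)}\leq\max_j|\alpha_j|\,\Bignorm{\sum_j\varepsilon_jx_j}_{L^q(X)}.
\end{equation}
The $R$-bound $\R(\mathcal F)$ of a set $\mathcal F\subset B(X)$ is the least $C$ such that
$$
\Bignorm{\sum_j\varepsilon_jS_jx_j}_{L^2(X)}\leq C\,\Bignorm{\sum_j\varepsilon_jx_j}_{L^2(X)}
$$
for all finite families $S_j\in\mathcal F$, $x_j\in X$. Real signs lead to the same $R$-bounded sets. The $R$-bound is subadditive and submultiplicative, it is unchanged by taking closures, and $\R(\{S_n:n\geq 0\})\leq\sum_n\norm{S_n}$; see \cite[Chapter 8]{HNVW}.

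For $\xi\in E$, $0<t\leq1$ and $\frac12\leq u\leq1$ we have
\begin{equation}\label{Dist}
\delta\bigl(\xi(1\pm it)/u\bigr)\gtrsim t+1-u.
\end{equation}
Indeed, this point is at distance $|1-u\pm it|/u$ from $\xi$, and it lies in the half-plane ${\rm Re}(\overline\xi z)\geq1$, which is at a positive distance from $E\setminus\{\xi\}$. Taking $u=1$ shows that $R$-Ritt$_E$ operators are almost $R$-Ritt$_E$. Finally, a direct computation gives
\begin{equation}\label{G}
G_\xi(t,T)=tA(t^2+A^2)^{-1},\qquad\hbox{where }A=1-\overline\xi T.
\end{equation}

\section{Unconditional decompositions}\label{S3}

The first lemma is a decomposition in the spirit of Franks and McIntosh \cite{FM}. Its useful feature is that the coefficients are values of $\varphi$ on the unit circle.

\begin{lemma}\label{Scalar}
There are numbers $\ell_j>0$ with $\sum_{j\in\N}\ell_j^{1/4}<\infty$, continuous maps $\zeta_j\colon[0,1]\to\T$ and $[0,1]\ni t\mapsto f_{j,t}\in\A(E_r)$, and a constant $C\geq1$, with the following properties.
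\begin{itemize}
\item[(a)] Each $f_{j,t}$ vanishes on $E$. For $z\in E_r$ and $t\in[0,1]$,
$$
\sum_j|f_{j,t}(z)|\leq C\qquad\hbox{and}\qquad|f_{j,t}(z)|\leq C\bigl(\ell_j/\delta(z)\bigr)^{1/4}.
$$
\item[(b)] For $\varphi\in A(\D)$ and $z\in E_r$,
$$
\varphi(z)=\int_0^1\sum_j\varphi(\zeta_j(t))f_{j,t}(z)^2\,dt.
$$
\item[(c)] For every $n\in\Z$, the function $\Phi_n(z)=\int_0^1\sum_j\zeta_j(t)^nf_{j,t}(z)^2\,dt$ on $E_r$ extends to an element of $A(\D)$, with $\Phi_n(\xi)=\xi^n$ for $\xi\in E$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m$ be normalized arc length on $\T$. Cut each component of $\T\setminus E$ at its midpoint. Then cut each half into closed arcs whose lengths are halved at each step towards the endpoint in $E$. Let $(I_j)_{j\in\N}$ be the resulting arcs, let $\ell_j=m(I_j)$, and let $\zeta_j$ parametrize $I_j$ at constant speed. Then \eqref{Geom} applies to $(\ell_j)$, and $\delta\approx\ell_j$ on $I_j$.

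Put $\beta(z)=\prod_{\xi\in E}(1-\overline\xi z)^{1/4}$, so that $\beta\in A(\D)$ and $|\beta|\approx\delta^{1/4}$ on $\overline\D$. Define
$$
f_{j,t}(z)=\frac{\ell_j^{1/2}\,\beta(z)}{\beta(\zeta)\,(1-\overline\zeta z)^{1/2}},\qquad\hbox{where }\zeta=\zeta_j(t).
$$
This function is holomorphic in $z\in\D$ and jointly continuous on $[0,1]\times\overline{E_r}$, and it vanishes on $E$. Let $z\in E_r$. By \eqref{Stolz}, $|\zeta-z|\geq1-|z|\gtrsim\delta(z)$. Hence also $\ell_j\lesssim\delta(\zeta)\leq|\zeta-z|+\delta(z)\lesssim|\zeta-z|$. Therefore
$$
|f_{j,t}(z)|\lesssim\frac{\ell_j^{1/4}\delta(z)^{1/4}}{(\ell_j+\delta(z))^{1/2}}\leq\min\Bigl\{\frac{\ell_j}{\delta(z)},\frac{\delta(z)}{\ell_j}\Bigr\}^{1/4},
$$
which gives (a). For $\varphi\in C(\T)$,
$$
\int_0^1\sum_j\varphi(\zeta_j(t))f_{j,t}(z)^2\,dt=\beta(z)^2\int_\T\frac{\varphi(\zeta)\beta(\zeta)^{-2}}{1-\overline\zeta z}\,dm(\zeta).
$$
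Since $\beta^{-2}$ belongs to the Hardy space $H^1(\D)$, Cauchy's formula gives (b). In particular $\Phi_n(z)=z^n$ for $n\geq0$. Write $\beta(z)^{-2}=\sum_{l\geq0}c_lz^l$. For $n\geq1$, the same identity gives
$$
\Phi_{-n}(z)=\beta(z)^2\sum_{l\geq0}c_{n+l}z^l=z^{-n}\Bigl(1-\beta(z)^2\sum_{l<n}c_lz^l\Bigr),
$$
and (c) follows.
\end{proof}

The second lemma turns an unconditional family of operators into a dilation. It is used for both theorems.

\begin{lemma}\label{Abstract}
Let $\I$ be a countable set and let $\Theta=[0,1]^d$. For $j\in\I$, let $\zeta_j\colon\Theta\to\T^d$ and $F_j\colon\Theta\to B(X)$ be continuous. Assume that
\begin{itemize}
\item[(a)] $\norm{\sum_j\alpha_jF_j(t)}\leq M\max_j|\alpha_j|$ for all $t\in\Theta$ and all finitely supported scalar families $(\alpha_j)$;
\item[(b)] $\sum_j\sup_t\norm{F_j(t)x}<\infty$ for all $x$ in a dense subspace $\mathcal D$ of $X$.
\end{itemize}
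Then there are $\Omega$, commuting isometries $V_k\phi=\phi\circ\tau_k$ and a subspace $Z$ satisfying \eqref{vN}, as in Definition \ref{Dil}, none of which depends on $(F_j)$. Moreover there are operators $J\colon X\to Z$ and $Q\colon L^q(\Omega;X)\to X$ of norm at most $M$ such that
\begin{equation}\label{QVJ}
QV^nJx=\int_\Theta\sum_j\zeta_j(t)^nF_j(t)^2x\,dt,\qquad x\in\mathcal D,\ n\in\Z^d.
\end{equation}
\end{lemma}

\begin{proof}
Equip $\Omega=\Theta\times\T^{\I}$ with the product of Lebesgue measure and Haar measure. Write $\zeta_j=(\zeta_{j,1},\ldots,\zeta_{j,d})$ and set
$$
\tau_k(t,\omega)=\bigl(t,(\zeta_{j,k}(t)\omega_j)_{j\in\I}\bigr).
$$
These maps are invertible, commute and preserve the measure. Let $Z$ be the closure of the space of finite sums $\sum_j\omega_jx_j(t)$ with $x_j\in L^q(\Theta;X)$. For a trigonometric polynomial $f$, the operator $f(V)$ maps such a sum to $\sum_j\omega_jf(\zeta_j(t))x_j(t)$. Hence $V_k(Z)=Z$, and \eqref{vN} follows by applying \eqref{CP} for each $t$.

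The series
\begin{equation}\label{F}
F(t,\omega)x=\sum_j\omega_jF_j(t)x
\end{equation}
converges uniformly on $\Omega$ for $x\in\mathcal D$, by (b). By (a), it does so for every $x\in X$. Thus $F$ is strongly continuous and $\norm{F(t,\omega)}\leq M$. Define
$$
(Jx)(t,\omega)=F(t,\omega)x,\qquad Q\phi=\int_\Omega F(t,\overline\omega)\phi(t,\omega)\,dt\,d\omega.
$$
Then $J(X)\subset Z$ and $\norm J,\norm Q\leq M$. We have $V^nJx=\sum_j\omega_j\zeta_j(t)^nF_j(t)x$. Since $\int\omega_jF(t,\overline\omega)y\,d\omega=F_j(t)y$ for all $y\in X$, we obtain \eqref{QVJ}.
\end{proof}

\section{Proof of Theorem \ref{Main1}}\label{S4}

The implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(iv) follows from $\varphi(T)=Q\varphi(U)J$. In the next three subsections we assume \eqref{H}.

\subsection{(i) implies the almost $R$-Ritt$_E$ property}
We use a Mellin transform argument of a familiar kind; compare \cite[Chapter 4]{KLW}. For ${\rm Re}\,\mu>0$ and $t>0$,
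$$
\frac{t\mu}{t^2+\mu^2}=\frac14\int_{-\infty}^\infty\frac{t^{-is}\mu^{is}}{\cosh(\pi s/2)}\,ds.
$$
Take $\mu=1-u\overline\xi z$ with $0<u<1$. By \eqref{Stolz}, $|\mu^{is}|\leq e^{\gamma|s|}$ for $z\in E_r$, so the integral converges in $\A(E_r)$. By \eqref{G},
$$
G_\xi(t,uT_k)=\frac14\int_{-\infty}^\infty\frac{t^{-is}(1-u\overline\xi T_k)^{is}}{\cosh(\pi s/2)}\,ds.
$$
The parameter $t$ appears only in a unimodular scalar. Hence \eqref{CP} and Minkowski's inequality give
$$
\R\bigl(\{G_\xi(t,uT_k):0<t\leq1\}\bigr)\leq\frac K4\int_{-\infty}^\infty\frac{e^{\gamma|s|}}{\cosh(\pi s/2)}\,ds<\infty.
$$
Letting $u\to1$, we find that $T_k$ is almost $R$-Ritt$_E$.

\subsection{(i) implies (ii), special case}\label{Special}
Put $\chi_{\xi,n}(z)=2^{-n}(2^{-n}+1-\overline\xi z)^{-1}$. Here we assume that the strong limits
\begin{equation}\label{Erg}
P_{k,\xi}=\lim_{n\to\infty}\chi_{\xi,n}(T_k),\qquad 1\leq k\leq d,\ \xi\in E,
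\end{equation}
exist, and we construct a Bochner dilation.

This assumption holds if $X$ does not contain $c_0$. Indeed, for $z\in\D$ and $\mu=1-\overline\xi z$,
$$
|\chi_{\xi,n}(z)-\chi_{\xi,n+1}(z)|\lesssim\min\{2^n|\mu|,(2^n|\mu|)^{-1}\}.
$$
By \eqref{Geom} and \eqref{H}, the series $\sum_n(\chi_{\xi,n}-\chi_{\xi,n+1})(T_k)x$ is weakly unconditionally Cauchy for every $x$. By the Bessaga--Pe\l czy\'nski theorem, such series converge in a space not containing $c_0$. So the present subsection also proves the last assertion of Theorem \ref{Main1}.

The operators $P_{k,\xi}$ commute with each other and with $T_1,\ldots,T_d$. On $\D$ we have $|\chi_{\xi,n}|\leq1$ and $|(1-\overline\xi z)\chi_{\xi,n}(z)|\leq2^{-n}$. Hence $\norm{P_{k,\xi}}\leq K$ and $T_kP_{k,\xi}=\xi P_{k,\xi}$, so that
\begin{equation}\label{Eval}
f(T_k)P_{k,\xi}=f(\xi)P_{k,\xi},\qquad f\in\A(E_r).
\end{equation}
It follows that $P_{k,\xi}^2=P_{k,\xi}$ and $P_{k,\xi}P_{k,\xi'}=0$ for $\xi\neq\xi'$. Set
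$$
b(z)=\prod_{\xi\in E}(1-\overline\xi z),\qquad D_k=b(T_k)+\sum_{\xi\in E}P_{k,\xi}.
$$
We claim that $D_k$ has dense range. Since $D_kP_{k,\xi}=P_{k,\xi}$, its range contains each $\Ran(P_{k,\xi})$, and hence also $\Ran(b(T_k))$. Moreover $1-\sum_\xi P_{k,\xi}$ is the strong limit of the operators $\prod_\xi(1-\chi_{\xi,n})(T_k)$, whose ranges lie in $\Ran(b(T_k))$. This proves the claim. Consequently $\mathcal D=\Ran(D_1\cdots D_d)$ is dense.

Take $\zeta_j$ and $f_{j,t}$ from Lemma \ref{Scalar}, and enlarge the index set to the disjoint union $\I_1=\N\sqcup E$ by setting
$$
F_{k,j}(t)=f_{j,t}(T_k)\quad(j\in\N),\qquad F_{k,\xi}(t)=P_{k,\xi},\quad\zeta_\xi(t)=\xi\quad(\xi\in E).
$$
For $j\in\N$, \eqref{Eval} gives $F_{k,j}(t)D_k=(f_{j,t}b)(T_k)$, and $\norm{f_{j,t}b}_{\infty,E_r}\lesssim\ell_j^{1/4}$ by Lemma \ref{Scalar}(a). Therefore
\begin{equation}\label{Sum}
\sum_{j\in\I_1}\sup_t\norm{F_{k,j}(t)D_k}<\infty.
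\end{equation}
By Lemma \ref{Scalar}(c) and \eqref{Eval}, for all $n\in\Z$,
\begin{equation}\label{One}
\int_0^1\sum_{j\in\I_1}\zeta_j(t)^nF_{k,j}(t)^2D_k\,dt=(\Phi_nb)(T_k)+\sum_{\xi\in E}\xi^nP_{k,\xi}=\Phi_n(T_k)D_k.
\end{equation}

For $j\in\I=\I_1^d$ and $t\in[0,1]^d$, define
$$
F_j(t)=\prod_{k=1}^dF_{k,j_k}(t_k),\qquad\zeta_j(t)=\bigl(\zeta_{j_1}(t_1),\ldots,\zeta_{j_d}(t_d)\bigr).
$$
Condition (b) of Lemma \ref{Abstract} follows from \eqref{Sum}. To check (a), let $|\alpha_j|\leq1$. Split $\sum_j\alpha_jF_j(t)$ into $(|E|+1)^d$ parts by specifying, for each $k$, either that $j_k\in\N$ or the value of $j_k$ in $E$. Each part is a product of at most $d$ projections $P_{k,\xi}$ and one operator $\varphi(T)$ with $\norm\varphi_{\infty,E_r^d}\leq C^d$. So (a) holds with $M=(|E|+1)^dK^{d+1}C^d$.

Now apply Lemma \ref{Abstract}. By \eqref{QVJ}, \eqref{One} and density,
\begin{equation}\label{All}
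QV^nJ=\Phi_{n_1}(T_1)\cdots\Phi_{n_d}(T_d),\qquad n\in\Z^d.
\end{equation}
For $n\in\N_0^d$ the right-hand side is $T^n$, so we have a Bochner dilation.

\subsection{(i) implies (ii), general case}
Let $0<u_l<1$ with $u_l\to1$. The tuple $u_lT$ satisfies \eqref{H} with the same $r$ and $K$. Its limits \eqref{Erg} exist and vanish, because $1-u_l\overline\xi T_k$ is invertible. The special case provides operators $J_l,Q_l$ of norm at most $M$ satisfying \eqref{All} for $u_lT$, with $\Omega$, $V$, $Z$ independent of $l$.

Let $\mathcal U$ be a free ultrafilter on $\N$. The $V_k$ induce commuting invertible isometries $U_k$ of the ultrapower $Z_{\mathcal U}\subset L^q(\Omega;X)_{\mathcal U}$, and these still satisfy the estimate \eqref{vN}. Put $Jx=(J_lx)_l$. Let $Y$ be the closed span of the vectors $U^nJx$, for $n\in\Z^d$ and $x\in X$. Then $U_k(Y)=Y$. For a finite sum $y=\sum_nU^nJx_n$, set
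$$
Qy=\sum_n\Phi_{n_1}(T_1)\cdots\Phi_{n_d}(T_d)x_n.
$$
Each $\Phi_{n_k}$ belongs to $A(\D)$, so $\Phi_{n_k}(u_lT_k)\to\Phi_{n_k}(T_k)$ in norm. By \eqref{All},
$$
\norm{Qy}=\lim_l\Bignorm{Q_l\sum_nV^nJ_lx_n}\leq M\lim_{\mathcal U}\Bignorm{\sum_nV^nJ_lx_n}=M\norm y.
$$
Thus $Q$ is well defined and extends to a bounded operator $Y\to X$. We have $QU^nJ=T^n$ for $n\in\N_0^d$, which proves (ii).

\subsection{(iv) implies (i)}
The final randomization below is the one used in \cite[Section 4.3]{LMR}, which goes back to \cite{KW}. The additional ingredient is a Cauchy formula which needs only Definition \ref{Almost}.

\begin{lemma}\label{Rep}
Let $T$ be a single polynomially bounded, almost $R$-Ritt$_E$ operator, and let $r$ be close enough to $1$. There are a constant $C$, a countable set $\I$ and, for $j\in\I$ and $v\in[0,1]$, points $z_j(v)\in\partial E_r$ and functions $h_{j,v},\widetilde h_{j,v}\in A(\D)$ satisfying
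\begin{equation}\label{hh}
\sum_j\bigl(|h_{j,v}(w)|+|\widetilde h_{j,v}(w)|\bigr)\leq C,\qquad w\in\D,\ v\in[0,1],
\end{equation}
with the following property. For each $u\in[\frac12,1)$, there are operators $M_j(v)$ in the bicommutant of $T$ such that $\R(\{M_j(v):j\in\I\})\leq C$ for all $v$, and
\begin{equation}\label{Cauchy}
\varphi(uT)=\int_0^1\sum_j\varphi(z_j(v))\,M_j(v)\,h_{j,v}(uT)\,\widetilde h_{j,v}(uT)\,dv
\end{equation}
for all polynomials $\varphi$. The series converges absolutely, uniformly in $v$.

If $T$ is merely a polynomially bounded Ritt$_E$ operator, the same holds with the $R$-bound replaced by $\sup_j\norm{M_j(v)}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Since $R(z,uT)=u^{-1}R(z/u,T)$, estimate \eqref{Dist} gives
$$
\norm{R(\xi(1\pm it),uT)}\lesssim(t+1-u)^{-1},\qquad 0<t\leq1,\ \tfrac12\leq u\leq1.
$$
Together with $R(z,uT)-R(z,T)=(u-1)TR(z,uT)R(z,T)$, this yields
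$$
\norm{G_\xi(t,uT)}\lesssim\frac t{1-u},\qquad\norm{G_\xi(t,uT)-G_\xi(t,T)}\lesssim\frac{1-u}t.
$$
Let $0<t_0\leq1$ and $t_n=2^{-n}t_0$. We use the first estimate when $t_n<1-u$ and the second otherwise. This gives
$$
\sum_{n\geq0}\bigl\Vert G_\xi(t_n,uT)-1_{\{t_n\geq1-u\}}G_\xi(t_n,T)\bigr\Vert\lesssim1.
$$
Hence $\R(\{G_\xi(t_n,uT):n\geq0\})\leq\rho$, with $\rho$ independent of $\xi$, $t_0$ and $u$.

\emph{Step 2.} Take $r=\sin\gamma$ such that \eqref{Res} holds and $4\rho\cos\gamma\leq1$. Let $A=1-u\overline\xi T$ and $\lambda=te^{\pm i\gamma}$, with $0<t\leq\cos\gamma$. By \eqref{G},
$$
(\lambda-A)(\overline\lambda-A)=(t^2+A^2)\bigl(1-2\cos\gamma\,G_\xi(t,uT)\bigr).
$$
Consequently,
$$
W_\xi(t):=tA(\lambda-A)^{-1}(\overline\lambda-A)^{-1}=\sum_{l\geq0}(2\cos\gamma)^lG_\xi(t,uT)^{l+1}.
$$
By Step 1,
\begin{equation}\label{W}
\R(\{W_\xi(2^{-n}t_0):n\geq0\})\leq2\rho,\qquad0<t_0\leq\cos\gamma.
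\end{equation}

\emph{Step 3.} For $z\in\overline{E_r}$ and $w\in\D$, write $\lambda=1-\overline\xi z$ and $\mu=1-\overline\xi w$. Define
$$
h_\xi(z,w)=\frac{4\lambda\mu}{(\lambda+\mu)^2},\qquad g_\xi=\frac{2\mu}{\lambda+\mu}\,h_\xi^2,\qquad\widetilde h_\xi=\frac{2\lambda(\overline\lambda-\mu)}{|\lambda|(\lambda+\mu)}\,h_\xi,
$$
the last function for $z\neq\xi$. Since $\lambda\in\overline{\Sigma_\gamma}$ and ${\rm Re}\,\mu>0$, we have $|\lambda+\mu|\gtrsim|\lambda|+|\mu|$. Hence
\begin{equation}\label{Ker}
|g_\xi|\lesssim1,\qquad|h_\xi|+|\widetilde h_\xi|\lesssim\min\{|\lambda/\mu|,|\mu/\lambda|\}.
\end{equation}
Moreover $g_\xi$ is holomorphic in $z$ and $g_\xi(w,w)=1$. Let $(L_\xi)_{\xi\in E}$ be the Lagrange interpolation polynomials of $E$, so that $\sum_\xi L_\xi=1$. Apply Cauchy's formula to $\varphi L_\xi g_\xi(\cdot,w)$ for $w\in E_r$, and then the Dunford--Riesz calculus in the variable $w$. We obtain
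$$
\varphi(uT)=\sum_{\xi\in E}\frac1{2\pi i}\int_{\partial E_r}\varphi(z)L_\xi(z)g_\xi(z,uT)R(z,uT)\,dz.
$$
In the term indexed by $\xi$, split $\partial E_r$ into $\Gamma_\xi^+$, $\Gamma_\xi^-$ and the remaining arc $\Gamma'_\xi$.

On $\Gamma'_\xi$ we have $|L_\xi|\lesssim\delta$. By \eqref{Res}, \eqref{Ker} and polynomial boundedness, the operator $L_\xi(z)g_\xi(z,uT)R(z,uT)$ is bounded there, uniformly in $u$. Parametrized by $[0,1]$ at constant speed, this arc contributes one index $j$ to \eqref{Cauchy}, with $h_{j,v}=\widetilde h_{j,v}=1$ and $\norm{M_j(v)}\lesssim1$.

On $\Gamma_\xi^\pm$ we have $\lambda=te^{\pm i\gamma}$, and
$$
g_\xi\,\frac{dz}{z-w}=g_\xi\,\frac{\lambda}{\lambda-\mu}\,\frac{dt}t=\frac{t\mu}{(\lambda-\mu)(\overline\lambda-\mu)}\,h_\xi\widetilde h_\xi\,\frac{dt}t.
$$
Substitute $t=2^{-n-v}\cos\gamma$, with $n\geq0$ and $v\in[0,1]$. This produces indices $j=(\xi,\pm,n)$ with $z_j(v)=\xi(1-te^{\pm i\gamma})$ and
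$$
h_{j,v}=h_\xi(z_j(v),\cdot),\quad\widetilde h_{j,v}=\widetilde h_\xi(z_j(v),\cdot),\quad M_j(v)=c_jL_\xi(z_j(v))W_\xi(t),
$$
where $|c_j|=(\log2)/(2\pi)$. This proves \eqref{Cauchy}. For fixed $u$, the resolvent of $uT$ is bounded on $\partial E_r$, so the term with index $(\xi,\pm,n)$ is $O(2^{-n})$. Estimate \eqref{hh} follows from \eqref{Ker} and \eqref{Geom}, and the $R$-bound follows from \eqref{W} and \eqref{CP}.

For the last assertion, observe that $\norm{G_\xi(t,uT)}\lesssim1$ for every Ritt$_E$ operator, by the first estimate of Step 1. Steps 2 and 3 then apply with norms in place of $R$-bounds.
\end{proof}

Assume (iv). Apply Lemma \ref{Rep} to $T_1,\ldots,T_d$ with a common $r$. Multiplying the identities \eqref{Cauchy} for monomials and using linearity, we obtain, for every polynomial $\varphi$ in $d$ variables,
\begin{equation}\label{Multi}
\varphi(uT)=\int_{[0,1]^d}\sum_{j\in\I^d}a_jM_jH_j\widetilde H_j\,dv.
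\end{equation}
All the terms depend on $v$. The scalars satisfy $|a_j|\leq\norm\varphi_{\infty,E_r^d}$, the operators commute, and $\R(\{M_j:j\in\I^d\})\leq C^d$. Here $H_j=\prod_kh_{j_k,v_k}(uT_k)$, and $\widetilde H_j$ is defined likewise. By \eqref{hh} and the polynomial boundedness of the tuple,
\begin{equation}\label{Unc}
\Bignorm{\sum_j\alpha_jH_j}+\Bignorm{\sum_j\alpha_j\widetilde H_j}\lesssim\max_j|\alpha_j|,
\end{equation}
uniformly in $u$ and $v$. For $x\in X$, $y\in X^*$ and any finite set of indices, it follows that
\begin{align*}
\Bigl|\sum_j\langle a_jM_jH_j\widetilde H_jx,y\rangle\Bigr|
&\leq\Bignorm{\sum_j\varepsilon_ja_jM_j\widetilde H_jx}_{L^2(X)}\Bignorm{\sum_j\overline{\varepsilon_j}H_j^*y}_{L^2(X^*)}\\
&\lesssim\norm\varphi_{\infty,E_r^d}\norm x\norm y.
\end{align*}
Hence $\norm{\varphi(uT)}\lesssim\norm\varphi_{\infty,E_r^d}$. Letting $u\to1$ gives \eqref{H} and completes the proof of Theorem \ref{Main1}.

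\begin{remark}\label{Sharp}
(1) In Theorem \ref{Main1}, one cannot replace ``almost $R$-Ritt$_E$'' by ``$R$-Ritt$_E$''. The obstruction is the well-known one of triangular truncation; compare \cite[Section 3.4]{LNVW}. On the trace class $S^1$, let $T$ be left multiplication by ${\rm diag}(1-2^{-m})$. This Ritt operator satisfies $\norm{\varphi(T)}\leq\norm\varphi_{\infty,[0,1]}$. Suppose that the operators $2^{-n}R(1+2^{-n},T)$, $n\geq1$, form an $R$-bounded set. Apply the $n$-th one to the $n$-th column of a matrix. This shows that $\bigl((1+2^{n-m})^{-1}\bigr)_{m,n}$ is a bounded Schur multiplier on $S^1$. But it differs from the triangular truncation by a Toeplitz matrix with summable diagonals, and the triangular truncation is unbounded on $S^1$.

(2) The last assertion of Theorem \ref{Main1} fails on the space $c\approx c_0$ of convergent sequences. The Ritt operator $T={\rm diag}(1-2^{-m})$ on $c$ satisfies \eqref{H}, and its Ces\`aro means do not converge at $(1,1,\ldots)$. The Ces\`aro means of $\phi\mapsto\phi\circ\tau$ converge strongly on $L^q(\Omega;X)$, by the scalar mean ergodic theorem and density. So $T$ has no Bochner dilation.
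\end{remark}

\begin{remark}\label{Indiv}
Suppose that $X$ does not contain $c_0$ and that each of the commuting operators $T_k$, taken separately, has a bounded $H^\infty$-functional calculus. Let $F^{(k)}$ be the function \eqref{F} built in Subsection \ref{Special} for $T_k$ alone, on a probability space $\Omega_k$ with transformation $\tau_k$. Its values are strong limits of polynomials in $T_k$, so all these operators commute. On $\Omega=\prod_k\Omega_k$, let $\tau_k$ act on the $k$-th factor, and set
$$
Jx=\prod_kF^{(k)}(t_k,\omega_k)x,\qquad Q\phi=\int_\Omega\prod_kF^{(k)}(t_k,\overline{\omega_k})\,\phi.
$$
Fubini's theorem gives $T^n=QV^nJ$ for $n\in\N_0^d$. Thus $T$ has an isometric dilation on $L^q(\Omega;X)$, though not necessarily a polynomially bounded one.
\end{remark}

\section{The case when $X$ is an $L^p$-space}\label{S5}

As in Kalton's example \cite{K}, we start from a Hilbertian norm and enlarge it, so as to improve the resolvent while preserving the growth of the imaginary powers. We do this by intersecting with a weighted $\ell^p$-norm. The resulting space is complemented in $\ell^p$ by a theorem of Rosenthal \cite[Theorems 3 and 4]{Ros}, which we use in the following form.

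\begin{lemma}[Rosenthal]\label{Ros}
Let $2<p<\infty$. There is a constant $K_p$ such that, for all $N\geq1$ and $w_1,\ldots,w_N\in(0,1]$, the space $\C^N$ with the norm
$$
\max\Bigl\{\Bigl(\sum_j|y_j|^p\Bigr)^{1/p},\ \Bigl(\sum_j|w_jy_j|^2\Bigr)^{1/2}\Bigr\}
$$
is $K_p$-isomorphic to a $K_p$-complemented subspace of a finite dimensional $\ell^p$-space.
\end{lemma}

The subspace in question is spanned by $N$ independent symmetric three-valued random variables with $L^p$-norms $1$ and $L^2$-norms $w_j$. These can be realized on a finite probability space.

\begin{proposition}\label{Model}
Let $1<p<\infty$ with $p\neq2$. There is a space $X_0$ isomorphic to a complemented subspace of $\ell^p$, with finite rank projections $(P_k)_{k\geq1}$ such that $P_kP_l=0$ for $k\neq l$ and the ranges $X_k$ span a dense subspace. There are also nilpotent operators $C_k\in B(X_k)$ such that the operators $f[k]:=f(C_k)P_k$, defined for $f$ holomorphic near $0$, satisfy the following.
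\begin{itemize}
\item[(a)] For every bounded sequence $(f_k)$ in $H^\infty(\D)$, the series $\sum_kf_k[k]$ converges strongly, and its sum has norm at most $e\sup_k\norm{f_k}_{\infty,\D}$.
\item[(b)] $\norm{f[k]}\leq2e^{1/\eta}\norm f_{\infty,D(0,\eta)}$ for all $k$, all $\eta>0$ and all $f\in H^\infty(D(0,\eta))$.
\item[(c)] If $c_kf_k\to f$ in $H^\infty(\D)$ for some scalars $c_k\in\T$, then $\norm{\sum_kf_k[k]}\geq\norm f_{\infty,\D}$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $p>2$. For a finitely supported sequence $v=(v_n)_{n\geq0}$, put
$$
|v|_2=\Bigl(\sum_n|v_n|^2\Bigr)^{1/2},\qquad|v|_*=\Bigl(\sum_n|n!\,v_n|^p\Bigr)^{1/p},\qquad Sv=(v_{n+1})_{n\geq0}.
$$
Since $\sum_n(n!)^{-2}\leq4$ and $(n+l)!\geq n!\,l!$, we have
\begin{equation}\label{Two}
|v|_2\leq2|v|_*,\qquad|S^lv|_*\leq|v|_*/l!.
\end{equation}
For $f\in H^\infty(\D)$, the operator $f(S)$ is the transpose of multiplication by $f$ on the Hardy space $H^2$. Hence
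\begin{equation}\label{Toep}
\sup\{|f(S)v|_2:|v|_2=1\}=\norm f_{\infty,\D}.
\end{equation}
By Cauchy's inequalities and \eqref{Two},
\begin{equation}\label{Small}
|f(S)v|_*\leq e^{1/\eta}\norm f_{\infty,D(0,\eta)}|v|_*,\qquad f\in H^\infty(D(0,\eta)).
\end{equation}

Divide $\N$ into consecutive intervals $\Lambda_1,\Lambda_2,\ldots$ with $|\Lambda_N|=N$. For $k\in\Lambda_N$, let $X_k$ be the space of sequences supported in $\{0,\ldots,N\}$, and let $C_k=S_{|X_k}$. Let $X_0$ consist of the families $x=(x_k)_{k\geq1}$, with $x_k\in X_k$, for which
$$
\norm x^p=\sum_{N\geq1}\max\Bigl\{\Bigl(\sum_{k\in\Lambda_N}|x_k|_2^2\Bigr)^{1/2},\ \Bigl(\sum_{k\in\Lambda_N}|x_k|_*^p\Bigr)^{1/p}\Bigr\}^p<\infty.
$$
Let $P_k$ be the coordinate projections. In the coordinates $y_{k,n}=n!\,x_{k,n}$, the $N$-th block is a space as in Lemma \ref{Ros}, with weights $1/n!$. So $X_0$ is isomorphic to a complemented subspace of $\ell^p$.

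Property (a) follows from \eqref{Toep} and from \eqref{Small} with $\eta=1$. On a single space $X_k$ we have $|v|_*\leq\norm v\leq2|v|_*$, so (b) follows from \eqref{Small}.

For (c), fix a finitely supported $v$ with $|v|_2=1$. For large $N$, define $x$ by $x_k=N^{-1/2}v$ if $k\in\Lambda_N$ and $x_k=0$ otherwise. Since $p>2$, we have $\norm x=\max\{1,N^{1/p-1/2}|v|_*\}=1$ when $N$ is large enough. Thus
$$
\Bignorm{\sum_kf_k[k]}\geq\min_{k\in\Lambda_N}|f_k(S)v|_2\longrightarrow|f(S)v|_2\qquad(N\to\infty).
$$
Now (c) follows from \eqref{Toep}.

For $p<2$, take the dual of the space constructed for the conjugate exponent, together with the adjoint operators. All operator norms are preserved. By reflexivity, the ranges of the $P_k^*$ span a dense subspace, which gives the strong convergence in (a).
\end{proof}

\begin{proposition}\label{Sect}
Let $\kappa\in H^\infty(\D)$ satisfy $\kappa(0)=1$ and $1/\kappa\in H^\infty(\D)$. Then $A_\kappa=\sum_k(2^{-k}\kappa)[k]$ is a bounded injective operator on $X_0$ with dense range, and it is sectorial of angle $0$.
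\end{proposition}

\begin{proof}
The operator $A_\kappa$ commutes with the $P_k$ and is invertible on each $X_k$. So it is injective and has dense range.

Choose $c\geq1$ with $c^{-1}\leq|\kappa|\leq c$. Fix $\nu\in(0,\pi)$ and choose $\eta\in(0,1)$ with $\kappa(D(0,\eta))\subset\Sigma_{\nu/2}$. Let $\lambda\notin\overline{\Sigma_\nu}$ and put $f_k=\lambda(\lambda-2^{-k}\kappa)^{-1}$. For every $k$ we have $|f_k|\leq1/\sin(\nu/2)$ on $D(0,\eta)$. Moreover $|f_k|\leq2$ on the whole of $\D$ unless
$$
|\lambda|/(2c)<2^{-k}<2c|\lambda|,
$$
which happens for at most $N_0=1+\log_2(4c^2)$ values of $k$. Apply Proposition \ref{Model}(b) to these values and Proposition \ref{Model}(a) to the others. Then $\sum_kf_k[k]$ converges strongly, and
$$
\Bignorm{\sum_kf_k[k]}\leq2e+\frac{2N_0e^{1/\eta}}{\sin(\nu/2)}.
$$
On each $X_k$, the product of this operator with $\lambda-A_\kappa$, in either order, is $\lambda$. So the operator equals $\lambda R(\lambda,A_\kappa)$, and the result follows.
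\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Up to isomorphism, we may write $X=X_0\oplus X'$.

(2) Take $\kappa(z)=e^{i\theta z}$, which maps $\D$ into $\Sigma_\theta$, and let $A=A_\kappa$. By Proposition \ref{Sect}, $\omega(A)=0$. On the finite dimensional space $X_k$, the functional calculus of $A$ is given by $f(A)=f(2^{-k}\kappa)(C_k)$. By Proposition \ref{Model}(a), $A$ has a bounded $H^\infty(\Sigma_\theta)$-functional calculus. We have $A^{is}=\sum_k(2^{-iks}\kappa^{is})[k]$, so Proposition \ref{Model}(c) gives
$$
\norm{A^{is}}\geq\sup_{z\in\D}|e^{-s\theta z}|=e^{\theta|s|},\qquad s\in\mathbb R.
$$
A bounded $H^\infty(\Sigma_{\theta'})$-functional calculus would give $\norm{A^{is}}\lesssim e^{\theta'|s|}$. Hence $\omega_{H^\infty}(A)=\theta$, and $A\oplus I_{X'}$ has the required properties.

(1) Let $B$ be the interior of the convex hull of $\{1\}\cup D(0,\frac12)$. Let $\psi$ be a conformal map of $\D$ onto $B$ with $\psi(0)=0$, and put
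$$
\kappa=\frac{1-i\psi}{1+i\psi}.
$$
Since $\pm i\notin\overline B$, Proposition \ref{Sect} applies to $A=A_\kappa$. We have ${\rm Re}\,\kappa>0$, and $\kappa\to-i$ as $\psi\to1$. Therefore
\begin{equation}\label{Growth}
\norm{\kappa^{is}}_{\infty,\D}=e^{\pi s/2},\qquad s>0.
\end{equation}
As in \cite{LLM}, we pass to the Cayley transform $T=(1-A)(1+A)^{-1}$. If $|z|>1$, then $\lambda=(1-z)/(1+z)$ has negative real part, and
$$
(z-1)R(z,T)=(1+A)\lambda R(\lambda,A).
$$
So $T$ is a Ritt operator. A computation gives
$$
T=\sum_k(m_k\circ\psi)[k],\qquad\hbox{where }\ m_k(w)=\frac{r_k+iw}{1+ir_kw},\quad r_k=\frac{1-2^{-k}}{1+2^{-k}}.
$$
Each $m_k$ is an automorphism of $\D$, so it maps $\T$ onto $\T$. Fix $\xi\in E$. Then $\widetilde T=\xi(T\oplus I_{X'})$ is a Ritt$_E$ operator on $X$.

We first show that $\widetilde T$ has a Bochner dilation. Apply Lemma \ref{Scalar} with the set $\{1\}$ and $r=\frac12$, so that the domain is $B$. For $(j,k)\in\N^2$, define
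$$
F_{(j,k)}(t)=(f_{j,t}\circ\psi)[k]\oplus0,\qquad\zeta_{(j,k)}(t)=\xi\,m_k(\zeta_j(t)).
$$
Add one more index, for which $F=0\oplus I_{X'}$ and $\zeta=\xi$. Condition (a) of Lemma \ref{Abstract} follows from Lemma \ref{Scalar}(a) and Proposition \ref{Model}(a). The set $\psi(D(0,\frac12))$ is relatively compact in $B$, so $|f_{j,t}\circ\psi|\lesssim\ell_j^{1/4}$ on $D(0,\frac12)$. By Proposition \ref{Model}(b), $\norm{F_{(j,k)}(t)}\lesssim\ell_j^{1/4}$. This gives condition (b) of Lemma \ref{Abstract}, with $\mathcal D$ the span of $X'$ and the spaces $X_k$, $k\geq 1$.

Let $x\in X_k$ and $n\geq0$. By \eqref{QVJ} and Lemma \ref{Scalar}(b) applied to $\varphi=m_k^n$,
$$
QV^nJx=\xi^n\int_0^1\sum_jm_k(\zeta_j(t))^n(f_{j,t}^2\circ\psi)[k]x\,dt=\xi^n(m_k^n\circ\psi)[k]x=\widetilde T^nx.
$$
For $x\in X'$, both $QV^nJx$ and $\widetilde T^nx$ equal $\xi^nx$. So we have a Bochner dilation.

Finally, suppose that $\widetilde T$ satisfies \eqref{H}, with $r=\sin\gamma$. By \eqref{Stolz}, $\norm{(1-uT)^{is}}\lesssim e^{\gamma s}$ for all $s>0$ and $0<u<1$. Put
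$$
f_k=(1-m_k\circ\psi)^{is}=(2^{1-k})^{is}\,\kappa^{is}\,(1+2^{-k}\kappa)^{-is}.
$$
As $u\to1$, the operator $(1-uT)^{is}$ converges to $f_k(C_k)$ on each $X_k$. By density, $\norm{\sum_kf_k[k]}\lesssim e^{\gamma s}$. On the other hand, $(2^{1-k})^{-is}f_k\to\kappa^{is}$ in $H^\infty(\D)$. By Proposition \ref{Model}(c) and \eqref{Growth}, we get $e^{\pi s/2}\lesssim e^{\gamma s}$ for all $s>0$. This contradicts $\gamma<\frac\pi2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
If $p\notin\{1,2,\infty\}$, then the $d$-tuple $(\widetilde T,\ldots,\widetilde T)$ has a Bochner dilation and no bounded $H^\infty$-functional calculus. For the other three values of $p$, it suffices to show that every polynomially bounded commuting tuple of Ritt$_E$ operators satisfies \eqref{H}. For $p=2$ this follows from Theorem \ref{Main1}, since bounded sets of Hilbert space operators are $R$-bounded.

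For $p=1$ we use an argument from \cite[Section 7]{KW}. By the last assertion of Lemma \ref{Rep}, formulas \eqref{Multi} and \eqref{Unc} hold with $\sup_j\norm{M_j}\lesssim1$. So it is enough to prove that $\sum_j\norm{H_j\widetilde H_jx}\lesssim\norm x$.

Choose unit vectors $y_j\in X^*$ norming $H_j\widetilde H_jx$, and define $Lx'=(\langle H_jx',y_j\rangle)_j$ for $x'\in X$. Since $L^1$ has cotype $2$, \eqref{Unc} shows that $L\colon X\to\ell^2$ has norm $\lesssim1$. By Grothendieck's theorem, every operator from an $L^1$-space to a Hilbert space is absolutely summing, with $1$-summing norm at most $K_G$ times its norm \cite[Chapters 1 and 3]{DJT}. Using \eqref{Unc} again, we obtain
$$
\sum_j\norm{H_j\widetilde H_jx}\leq\sum_j\norm{L\widetilde H_jx}\lesssim\sup_{|\alpha_j|\leq1}\Bignorm{\sum_j\alpha_j\widetilde H_jx}\lesssim\norm x.
$$
For $p=\infty$, the dual of $X$ is an $L^1$-space, and we apply the case $p=1$ to the adjoint tuple.
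\end{proof}

\end{document}
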